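\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A Torelli theorem for the variety of sums of powers\\ of a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

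\section{Introduction}

Let $V$ be a vector space of dimension six and $F$ the cubic fourfold
defined by a general form $f\in S^3V$. Iliev and Ranestad showed that the
variety $VSP(F,10)$ of decompositions of $f$ into ten cubes is a
hyperk\"ahler fourfold of type $K3^{[2]}$ \cite{IR1,IR2}. Its natural
polarization has square $38$ and divisibility $2$, and the construction
gives a dominant rational map
$$\psi:\mathcal M\dashrightarrow \cK^2_{38}$$
from the moduli space of cubic fourfolds to the moduli space of such
polarized fourfolds. Both spaces have dimension $20$.

The analogous map is known to be birational for the varieties of lines on
cubic fourfolds \cite{BD,Vo} and for the Debarre--Voisin fourfolds
\cite[Theorem 1.8]{OG}. To our knowledge the degree of $\psi$ has remained
undetermined. The Torelli theorem for cubics does not settle the matter:
Ranestad and Voisin proved that for very general $F$ there is no nonzero
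morphism of Hodge structures from $H^4(F,\mathbf Q)_{\rm prim}$ to
$H^2(VSP(F,10),\mathbf Q)$ \cite{RV}. We show that the degree is one, and
describe the inverse map.

\begin{thm}
The map $\psi$ is birational. More precisely, let $F$ be very general and
let $h$ be the polarization of $X=VSP(F,10)$. Up to isomorphism, $X$
carries exactly one stable vector bundle for each row of the table
\begin{center}
\begin{tabular}{c|ccc}
 & rank & $c_1$ & discriminant\\ \hline
$\cQ$ & $4$ & $h$ & $c_2(X)$\\
$\cR$ & $9$ & $3h$ & $6c_2(X)$
\end{tabular}
\end{center}
and $\Hom(\cQ,\cR)\simeq V^*$. For general $x\in X$ the resulting subspace
$\cR_x^*\subset V\otimes\cQ_x^*$ contains, up to scalars, exactly ten
tensors $\ell_i\otimes z_i$ of rank one. Up to a scalar, $f$ is the only
cubic form which lies in $\langle\ell_1^3,\dots,\ell_{10}^3\rangle$ for all
such $x$.
\end{thm}

In particular $\cK^2_{38}$ is birational to the moduli space $\cK^2_6$ of
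the varieties of lines, through a map which by \cite{RV} is not induced by
an isogeny of Hodge structures. Together with the Torelli theorem for
hyperk\"ahler fourfolds, the theorem also shows that a very general cubic
is determined by the Hodge structure and the Beauville--Bogomolov form on
$H^2(VSP(F,10),\Z)$.

\medskip
Section 2 collects what we need about the schemes parametrized by $X$.

In Section 3 we build $\cQ$ and $\cR$ from the universal family of these
schemes. The fibres of $\cQ$ carry the associated sets of ten points in
$\PP^3$. Such a set lies on no quadric, and this fact governs the rank one
tensors, the Chern classes and the stability of both bundles.

Section 4 shows that the two bundles depend only on $(X,h)$, and computes
$\Hom(\cQ,\cR)$ on the Hilbert square of a $K3$ surface of genus six. The
theorem follows.

The closest earlier work is O'Grady's \cite{OG}. The idea of inverting a
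moduli map by means of a unique stable bundle is his, and we use his
uniqueness theorem. For Debarre--Voisin fourfolds the bundle of rank four
suffices. Here we also use $\cR$, whose invariants are not covered by that
theorem. We reduce to a case which is covered by the twistor method of
Verbitsky and Markman \cite{Ve,Ma}.

\subsection*{Notations}

We work over $\C$. The points of $\PP(V)$ are the lines in $V$, and
$f\in S^3V$ is viewed as a linear form on $S^3V^*=H^0(\cO_{\PP(V)}(3))$. A
subscheme $Z\subset\PP(V)$ is \emph{apolar} to $f$ if $f$ vanishes on the
space $I_Z(3)$ of cubics through $Z$.

For standard facts on a hyperk\"ahler fourfold $Y$ of type $K3^{[2]}$ we
refer to \cite{De}. Its Beauville--Bogomolov form $q$ satisfies
\begin{equation}\label{fujiki}
\int_Y\alpha^2\gamma^2=q(\alpha)q(\gamma)+2q(\alpha,\gamma)^2,\qquad
\int_Yc_2(Y)\gamma^2=30\,q(\gamma).
\end{equation}
The moduli space $\cK^i_e$ of polarized pairs $(Y,h)$ with $h$ primitive,
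$q(h)=e$ and $q(h,H^2(Y,\Z))=i\Z$, where $i\in\{1,2\}$, is irreducible of
dimension $20$ when nonempty. At a very general point $\Pic Y=\Z h$, and
the Hodge classes in $H^4(Y,\mathbf Q)=S^2H^2(Y,\mathbf Q)$ are spanned by
$h^2$ and $c_2(Y)$.

Stability always means slope stability. When $\Pic Y=\Z h$, the slope of a
sheaf of rank $r$ with $c_1=jh$ is normalized to be $j/r$. The
discriminant of a sheaf of rank $r$ is
$$\Delta=2rc_2-(r-1)c_1^2=c_1^2-2r\ch_2 .$$
For a vector bundle $\cE$ it equals $c_2(\End\cE)$.

\section{Apolar schemes of length ten}

Let $U\subset{\rm Hilb}_{10}\,\PP(V)$ be the open set of Gorenstein schemes
which have embedding dimension at most three at each point and impose
independent conditions on cubics. It is smooth and irreducible of
dimension $50$ (see \cite[\S3.1]{RV}). Let
$W\subset S^2V^*$ be the kernel of the contraction $S^2V^*\to V$ with $f$.
For general $f$ the contraction is onto, so $\dim W=15$. We start from the
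following known results.

\begin{prop}\label{known}
Let $f$ be general and $X=VSP(F,10)$.
\begin{enumerate}
\item No scheme of length less than ten is apolar to $f$. The points of
$X$ are the apolar schemes of length ten, and they all lie in $U$.
\item $X$ is the zero scheme in $U$ of the section defined by $f$ of the
bundle of rank $46$ with fibres $I_Z(3)^*$. It is a hyperk\"ahler fourfold
of type $K3^{[2]}$.
\item The map $Z\mapsto W/I_Z(2)$ to the Grassmannian of four dimensional
quotients of $W$ defines a polarization $h$ on $X$, of square $38$ and
divisibility $2$. The moduli map $\psi$ is dominant.
\end{enumerate}
\end{prop}

Part (i) and the first half of (ii) are in \cite[\S3.1]{RV}. The rest is in
\cite{IR1,IR2}, with the square and the divisibility of $h$ recorded in
\cite[\S1.4]{Mo}.

Let $\cZ\subset X\times\PP(V)$ be the universal scheme, $\pi:\cZ\to X$ the
projection, $Z_x$ its fibres, and $L$ the pullback of $\cO_{\PP(V)}(1)$ to
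$\cZ$. We shall also use the dominant map
$$\sigma:V^{10}\longrightarrow S^3V,\qquad
(\ell_1,\dots,\ell_{10})\longmapsto\ell_1^3+\dots+\ell_{10}^3 .$$
Its fibre over $f$ is a finite cover of the locus of reduced schemes in
$X$. Thus for general $f$ and general $x\in X$, the decomposition given by
$Z_x$ is a general point of $V^{10}$.

\begin{lemma}\label{family}
Let $f$ be general.
\begin{enumerate}
\item The scheme $\cZ$ is smooth.
\item For $x$ outside a subset of codimension at least two, $Z_x$ imposes
independent conditions on quadrics.
\item $L$ is nontrivial on every component of $\cZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(Z,f)$ with $Z\in U$ apolar to $f$ form a vector bundle
$\mathcal I$ over $U$, and $X$ is a general fibre of $\mathcal I\to S^3V$.
Hence a given closed subset of codimension $c$ in $U$ meets $X$ in
codimension at least $c$.

(i) Let $Z\in U$ fail to be a complete intersection at a point $p$. By
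\cite{BE}, in suitable local coordinates its ideal is generated by
$x_4,x_5$ and the submaximal Pfaffians of a skew matrix $M(x_1,x_2,x_3)$
which has odd size at least five and vanishes at $p$. Adding small
constant skew matrices $A$ to $M$ gives a flat deformation. A member of
this family is a local complete intersection unless $M+A$ has corank at
least five at some point. Skew matrices of corank at least five have
codimension ten, so such $A$ have codimension at least $10-3=7$. We deform
all the bad points of $Z$ independently in this way. As $U$ is smooth, the
codimension of a subvariety of $U$ cannot increase under pullback. So the
schemes which are not local complete intersections have codimension at
least seven in $U$, and none of them lies in $X$.

If $Z$ is a finite local complete intersection, the evaluation
$H^0(N_Z)\to N_Z|_p$ is onto for each $p\in Z$. The universal scheme is
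therefore smooth over this part of $U$, and so is its pullback to
$\mathcal I$. Generic smoothness over $S^3V$ gives (i).

(ii) It suffices to show that the condition fails in codimension at least
two among local complete intersections. The quadrics through at most nine
points form a space of dimension at least twelve, so their base locus
contains no hypersurface. Adding one point at a time, we get the claim for
reduced schemes.

A nonreduced local complete intersection is a limit of schemes consisting
of one double point and eight simple points: choose a nonreduced subscheme
of length two and perturb the local equations generically inside its
ideal. So the nonreduced ones form an irreducible divisor. Its general
member imposes independent conditions on quadrics, because every subscheme
of length ten of a rational normal quintic does.

(iii) At a general point $(\ell_j)$ the kernel of $d\sigma$ has dimension
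four. The cubes $\ell_j^3$ are independent, so for some index $i$ the
kernel contains a vector $(m_j)$ with $m_i\notin\C\ell_i$. Since $V^{10}$
is irreducible and $\sigma$ is symmetric, the same holds for every $i$ at
a general point. Thus each of the ten points of a general $Z_x$ moves with
$x$. Every component of $\cZ$ dominates $X$, so none is contracted to a
point of $\PP(V)$.
\end{proof}

\section{Two vector bundles on $VSP(F,10)$}

\subsection{Construction}

Let $f$ be general. For $k\in\Z$ put $E_k=\pi_*L^k$, a vector bundle of
rank ten. By Proposition \ref{known} the map $S^3V^*\otimes\cO_X\to E_3$ is
onto, and $f$ descends to a surjection $\tau:E_3\to\cO_X$.

\begin{lemma}\label{dual}
The pairing $E_k\otimes E_{3-k}\to\cO_X$, $a\otimes b\mapsto\tau(ab)$, is
perfect. In particular $\omega_{\cZ/X}\simeq L^3$.
\end{lemma}

\begin{proof}
Trivialize $L$ on $Z_x$. The radical of the pairing at $x$ is an ideal $J$
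of $\cO_{Z_x}$ on which $\tau$ vanishes, so the subscheme defined by $J$ is
apolar to $f$. By Proposition \ref{known}(i), $J=0$. For $k=3$ we get
$E_3\simeq E_0^*=\pi_*\omega_{\cZ/X}$ as $E_0$-modules.
\end{proof}

No $Z_x$ lies in a hyperplane, since $F$ is not a cone. So
$V^*\otimes\cO_X$ is a subbundle of $E_1$. We define
$$\cQ=(V^*\otimes\cO_X)^\perp\subset E_2,\qquad \cR=\ker\tau\subset E_3 .$$
These bundles have ranks four and nine, and
\begin{equation}\label{seq}
E_2/\cQ\simeq V\otimes\cO_X,\qquad E_1/(V^*\otimes\cO_X)\simeq\cQ^*,\qquad
E_0/\cO_X\simeq\cR^* .
\end{equation}
Multiplication gives a map
$$m:V^*\otimes\cQ\longrightarrow\cR .$$

Restriction of quadrics sends $W$ to $\cQ_x$, with the same cokernel as
$S^2V^*\to H^0(\cO_{Z_x}(2))$. By Lemma \ref{family}(ii), outside
codimension two $W$ generates $\cQ$ and $\cQ_x=W/I_{Z_x}(2)$. Hence
$c_1(\cQ)=h$. By Grothendieck--Riemann--Roch $c_1(E_k)$ is an affine
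function of $k$, and by (\ref{seq}) its values at $1$ and $2$ are $-h$ and
$h$. Therefore
\begin{equation}\label{c1}
c_1(E_k)=(2k-3)h,\qquad c_1(\cR)=3h .
\end{equation}

\subsection{Associated points}

Suppose that $Z_x$ is reduced, and write $f=\sum\ell_i^3$ accordingly.
Evaluation at the $\ell_i$ identifies each fibre $(E_k)_x$ with $\C^{10}$.
Multiplication becomes coordinatewise, and $\tau$ becomes the sum of the
coordinates. So $\cQ_x\subset\C^{10}$ is the orthogonal of
$V^*\subset\C^{10}$. Let $z_1,\dots,z_{10}\in\cQ_x^*$ be the coordinate
functions. They form the set of points of $\PP^3$ associated, or Gale dual,
to $Z_x$. (The corresponding fact for the polar hexagons of a plane quartic
is noted in \cite[Appendix]{MR}. Gale transforms of apolar schemes also
appear in \cite[\S2]{RV}.)

\begin{prop}\label{square}
The multiplication $S^2\cQ\to E_4$ is an isomorphism on all of $X$.
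\end{prop}

\begin{proof}
For general $x$ the subspace $V^*\subset\C^{10}$ is general, and hence so
is $\cQ_x$. The $z_i$ are then ten general points of $\PP^3$ and lie on no
quadric. So the map, which is between bundles of rank ten, is generically
an isomorphism. By (\ref{c1}) both bundles have first Chern class $5h$.
The determinant therefore vanishes nowhere.
\end{proof}

\begin{lemma}\label{rankone}
If $Z_x$ is reduced, the transpose $\cR_x^*\to V\otimes\cQ_x^*$ of $m$ is
injective. Up to scalars, the tensors of rank one in its image are the ten
tensors $\ell_i\otimes z_i$.
\end{lemma}

\begin{proof}
We have $\cR_x^*=\C^{10}/\C(1,\dots,1)$, and the class of $\phi$ is sent to
$\sum\phi_i\,\ell_i\otimes z_i$. Viewed as a map $\cQ_x\to V$, this tensor
has kernel
$$N=\{u\in\cQ_x\mid \phi u\in\cQ_x\}.$$
Suppose that its rank is at most one, so that $\dim N\geq3$. For
$u,u'\in N$ the element $u\cdot(\phi u')-u'\cdot(\phi u)$ of $S^2\cQ_x$
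maps to zero in $\C^{10}$. By Proposition \ref{square} it is zero. Unique
factorization in the symmetric algebra of $\cQ_x$ now gives a constant $c$
with $\phi u=cu$ for all $u\in N$.

Consequently each $z_i$ with $\phi_i\neq c$ lies in $N^\perp$, which has
dimension at most one. The $z_i$ are nonzero and pairwise nonproportional,
because their squares form a basis of $S^2\cQ_x^*$. So $\phi_i\ne c$ for at
most one $i$, and both assertions follow.
\end{proof}

\begin{lemma}\label{vanish}
We have $H^0(\cQ^*)=H^0(\cR^*)=0$, and $\cZ$ is irreducible.
\end{lemma}

\begin{proof}
By Lemma \ref{dual} and Proposition \ref{square},
$S^2\cQ^*\simeq E_{-1}$. The line bundle $L$ is globally generated and
nontrivial on each component of the smooth scheme $\cZ$, so
$H^0(E_{-1})=0$. Hence $H^0(\cQ^*)=0$. By Lemma \ref{rankone}, $\cR^*$ is a
subsheaf of $V\otimes\cQ^*$, so it has no sections either. Now (\ref{seq})
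gives $h^0(\cO_\cZ)=1$.
\end{proof}

In particular, multiplication by any nonzero $v\in V^*$ is an injective map
of sheaves $E_k\to E_{k+1}$.

\subsection{Chern classes}

\begin{prop}\label{chern}
We have $\Delta(\cQ)=c_2(X)$ and $\Delta(\cR)=6c_2(X)$.
\end{prop}

\begin{proof}
Let $l=c_1(L)$, and let $T=T_\cZ-\pi^*T_X$ in the Grothendieck group of
$\cZ$. It has rank zero, and $c_1(T)=-3l$ by Lemma \ref{dual}. Put
$$a=\pi_*l^2,\qquad b=\pi_*c_2(T),\qquad e_k=\ch_2(E_k).$$
By (\ref{seq}), $e_1=e_2=\ch_2(\cQ)$ and $e_0=\ch_2(\cR)$. The Todd class
of $T$ is $1-\frac32l+\frac1{12}(9l^2+c_2(T))+\cdots$, so
Grothendieck--Riemann--Roch gives
$$12e_0=9a+b,\qquad e_k=e_0+\tfrac12k(k-3)a,$$
$$\ch_2(\pi_*T)=\pi_*\bigl(c_1(T)^2-c_2(T)\bigr)=9a-b=18a-12e_0 .$$

We find two relations between $a$ and $e_0$. First, Proposition
\ref{square} gives $e_4=\ch_2(S^2\cQ)=6e_2+\frac12h^2$. As $e_4=e_0+2a$ and
$e_2=e_0-a$, this reads
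\begin{equation}\label{rel1}
8a=5e_0+\tfrac12h^2 .
\end{equation}
Next, let $N$ be the normal bundle of $\cZ$ in $X\times\PP(V)$. By the
Euler sequence its class is $6L-\cO_\cZ-T$. We have $T_U|_X=\pi_*N$, and
by Proposition \ref{known}(ii) the normal bundle of $X$ in $U$ is
$(S^3V\otimes\cO_X)/E_3^*$. Since $E_3^*\simeq E_0$, the class of $T_X$ is
$$(6E_1-E_0-\pi_*T)-(56\,\cO_X-E_0)=6E_1-\pi_*T-56\,\cO_X .$$
Taking $\ch_2$ we get
\begin{equation}\label{rel2}
-c_2(X)=6(e_0-a)-(18a-12e_0)=18e_0-24a .
\end{equation}
Solving (\ref{rel1}) and (\ref{rel2}) yields
$$\ch_2(\cR)=\tfrac12h^2-\tfrac13c_2(X),\qquad
\ch_2(\cQ)=\tfrac18h^2-\tfrac18c_2(X),$$
which is the assertion.
\end{proof}

\subsection{Stability}

The next lemma will be used for two different polarizations. Its last step
is the argument of \cite[Proposition 2.3]{OG}.

\begin{lemma}\label{strict}
Let $(Y,h)$ be a very general point of some $\cK^i_e$. A semistable bundle
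$\cE$ on $Y$ of rank nine with $c_1=3h$ and $\Delta=6c_2(Y)$ is stable.
\end{lemma}

\begin{proof}
Suppose not, and let $\cG_s$ be the torsion free stable factors of a
Jordan--H\"older filtration. They have slope $1/3$, so their ranks $r_s$
are $3$ or $6$, and at least one has rank $3$. Since the slopes agree,
\begin{equation}\label{add}
\sum_s\Delta(\cG_s)/r_s=\Delta(\cE)/9 .
\end{equation}

As $\Pic Y=\Z h$, the K\"ahler cone is the whole positive cone \cite{Bo},
and stability does not depend on the K\"ahler class. The Bogomolov
inequality \cite{BS} thus gives $\int\Delta(\cG_s)\gamma^2\geq0$ for all
$\gamma$ in the closed positive cone. Take $\gamma\neq0$ on its boundary.
By (\ref{fujiki}) and (\ref{add}), all these integrals vanish. Write
$\Delta(\cG_s)=\alpha_sc_2(Y)+\beta_sh^2$. Then
$2\beta_sq(h,\gamma)^2=0$, and so $\beta_s=0$.

Let $\cG$ be a factor of rank three. We have shown that $6c_2(\cG)-2h^2$
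is a multiple of $c_2(Y)$. The lattice $H^2(Y,\Z)$ is generated by
isotropic vectors and $i\leq2$, so there is an integral class $\eta$ with
$q(\eta)=0$ and $q(h,\eta)$ prime to $3$. By (\ref{fujiki}),
$6\int c_2(\cG)\eta^2=4q(h,\eta)^2$. This is impossible modulo $3$.
\end{proof}

We recall a standard fact: if $\cS$ is a stable reflexive sheaf, a
subsheaf of $\C^n\otimes\cS$ with the same slope coincides generically with
$N\otimes\cS$ for some subspace $N\subset\C^n$.

\begin{prop}\label{stable}
For very general $f$ the bundles $\cQ$ and $\cR$ are stable.
\end{prop}

\begin{proof}
Since $\psi$ is dominant, $(X,h)$ is a very general point of $\cK^2_{38}$.
Let $\cG$ be a torsion free quotient of $\cQ$ of rank $r\in\{1,2,3\}$, with
$c_1=jh$. It is generically generated by sections, so it contains
$\cO_X^r$ and $j\geq0$. If $j=0$ then $\cG^{**}$ is trivial, against
$H^0(\cQ^*)=0$. So $j/r\geq1/3>1/4$, and $\cQ$ is stable.

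By Proposition \ref{chern} and Lemma \ref{strict}, it remains to show that
$\cR$ is semistable. Suppose that it has a torsion free quotient $\cG$ of
rank $r\leq8$ with $c_1=jh$ and $j/r<1/3$. The inclusions
$\cG^*\subset\cR^*\subset V\otimes\cQ^*$ give $j/r\geq1/4$. So $(j,r)$ is
$(1,4)$, $(2,8)$ or $(2,7)$.

In the first two cases $\cG^*$ has the slope of $\cQ^*$, and generically it
equals $N\otimes\cQ^*$ for a nonzero $N\subset V$. A general $\cR_x^*$ then
contains infinitely many nonproportional tensors of rank one. This
contradicts Lemma \ref{rankone}.

In the last case the kernel $\cS\subset\cR$ is reflexive, of rank two and
slope $1/2$. Consider the multiplication
$$V^*\otimes\cS\longrightarrow E_4\simeq S^2\cQ .$$
It is injective on $v\otimes\cS$ for every $v\neq0$, and its target is
semistable of slope $1/2$. So $\cS$ is semistable, and hence stable, its
rank and degree being coprime. The kernel of the multiplication has rank at
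least $12-10=2$. It has slope $1/2$, since source and target are semistable
of that slope. So it generically contains some $v\otimes\cS$ with $v\ne0$,
a contradiction.
\end{proof}

\section{Recovering the cubic}

\subsection{Uniqueness of the bundles}

We use two cases of O'Grady's theorem, namely $(r_0,e)=(2,38)$ and $(3,98)$
in his notation. His congruences for these ranks are $e\equiv6\pmod{16}$
and $e\equiv2\pmod 6$.

\begin{prop}[{\cite[Theorem 1.4]{OG}}]\label{ogrady}
Up to isomorphism there is exactly one stable vector bundle
\begin{enumerate}
\item of rank $4$ with $c_1=h$ and $\Delta=c_2(Y)$, on a general
$(Y,h)\in\cK^2_{38}$;
\item of rank $9$ with $c_1=3h$ and $\Delta=6c_2(Y)$, on a general
$(Y,h)\in\cK^1_{98}$.
\end{enumerate}
\end{prop}

In rank nine that theorem requires divisibility one, so it does not apply
to $\cR$. However, the algebra $\End\cR$ only remembers $h$ modulo $3$, and
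this allows us to change the polarization.

\begin{prop}\label{unique}
A very general $(X,h)\in\cK^2_{38}$ carries, up to isomorphism, at most one
stable bundle of rank nine with $c_1=3h$ and $\Delta=6c_2(X)$.
\end{prop}

\begin{proof}
We first recall how Azumaya algebras move along twistor lines (compare
\cite[\S6]{Ma}). Let $Y$ be of type $K3^{[2]}$, with a K\"ahler class. Call
an Azumaya algebra $\cA$ of degree nine \emph{admissible} if it is
polystable as a vector bundle and $c_2(\cA)=6c_2(Y)$. If $\Pic Y$ is zero
or generated by an ample class, this does not depend on the K\"ahler class.
Let $w(\cA)\in H^2(Y,\Z/9)$ be the topological class of $\cA$, normalized
so that $w(\End\cE)=c_1(\cE)\bmod 9$.

An admissible $\cA$ has a Hermite--Einstein connection, with Einstein
constant zero, for the hyperk\"ahler metric \cite{UY}. The classes
$c_1(\cA)=0$ and $c_2(\cA)$ are $SU(2)$-invariant. By Verbitsky's theorem
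\cite[Theorem 2.5]{Ve}, whose proof is a curvature identity valid for any
such connection, the curvature is $SU(2)$-invariant. The connection
therefore defines a polystable holomorphic bundle for every complex
structure on the twistor line. Holomorphic sections of a Hermite--Einstein
bundle of degree zero are parallel. This applies to the multiplication of
$\cA$, and to any isomorphism between two admissible algebras. We conclude:
\begin{itemize}
\item $\cA$ deforms to an admissible algebra on each fibre of the twistor
family, with the same class $w$;
\item two admissible algebras whose deformations are isomorphic on one
fibre are isomorphic on all fibres.
\end{itemize}

Now let $\cE$ and $\cE'$ be two bundles as in the statement. Then
$\End\cE$ and $\End\cE'$ are admissible, with $w=3h\bmod 9$. Choose a
marking of $X$ for which
$$h=2u+10v-\delta,$$
where $u,v$ is the standard basis of a hyperbolic plane in the $K3$
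lattice and $\delta$ generates the summand of square $-2$. The class
$$h_1=h+3u=5u+10v-\delta$$
is primitive, of square $98$ and divisibility one, and
$3h_1\equiv3h\pmod 9$. By surjectivity of the period map, the same
component of the marked moduli space contains a fourfold $X_1$ whose period
is very general in $h_1^\perp$. Then $\Pic X_1=\Z h_1$, and $(X_1,\pm h_1)$
is a very general point of $\cK^1_{98}$ for one choice of sign.

Any two points of a component of the marked moduli space are joined by a
chain of twistor lines in which consecutive lines meet at fourfolds with
trivial Picard group (Verbitsky; see \cite[Theorem 6.14]{Ma}). Along such
a chain our two algebras deform to admissible algebras $\cA_1,\cA_1'$ on
$X_1$ with $w=3h_1\bmod9$. This class comes from $\Pic X_1$, so by the
Kummer sequence their Brauer classes vanish. Thus $\cA_1=\End\cE_1$ and
$\cA'_1=\End\cE'_1$. After a twist, both bundles have $c_1=3h_1$ and
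$\Delta=6c_2(X_1)$.

The bundles $\cE_1$ and $\cE_1'$ are semistable, because their endomorphism
bundles are. Lemma \ref{strict} and Proposition \ref{ogrady}(ii), applied to
the duals if $-h_1$ is the ample class, give $\cE_1\simeq\cE_1'$. Going back
along the chain, we find that $\End\cE$ and $\End\cE'$ are isomorphic
algebras. So $\cE'$ is the twist of $\cE$ by a line bundle, which is trivial
because the first Chern classes agree.
\end{proof}

\subsection{A $K3$ surface of genus six}

\begin{prop}\label{hom}
There is a nonempty subset of $\cK^2_{38}$, open in the classical topology,
whose very general point carries stable bundles $\cQ_t$ and $\cR_t$ with
the invariants listed in the theorem and with
$\dim\Hom(\cQ_t,\cR_t)\leq6$.
\end{prop}

\begin{proof}
Let $S$ be a very general intersection of $G=G(2,5)$ with three hyperplanes
and a quadric. It is a $K3$ surface with $\Pic S=\Z D$ and $D^2=10$. Let
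$\mathcal U$ and $\mathcal T$ be the tautological subbundle and quotient
bundle on $G$, and put
$$A=\mathcal U^*|_S,\qquad B=\mathcal T^*(1)|_S .$$
Their Mukai vectors are $(2,D,3)$ and $(3,2D,7)$, both of square $-2$. The
bundles $\mathcal U^*|_S$ and $\mathcal T|_S$ are globally generated with
$c_1=D$. Their duals have no sections, since $S$ spans a $\PP^6$ and so lies
in no $\PP^3$ and no $G(2,4)$. The argument used for $\cQ$ in Proposition
\ref{stable} shows that they are stable. So $A$ and $B$ are stable and
rigid.

We have $\Hom(A,B)=H^0(\Omega^1_G(1)|_S)$. On $G$ we know that
$h^0(\Omega^1_G(1))=0$ and $h^1(\Omega^1_G)=1$, and Nakano vanishing gives
$H^p(\Omega_G^1(-k))=0$ for $k\geq1$ and $p\leq4$. The Koszul resolution of
$\cO_S$ therefore yields
$$\dim\Hom(A,B)\leq3 .$$

Write $\Pic S^{[2]}=\Z D\oplus\Z\delta$, where $2\delta$ is the divisor of
nonreduced schemes. The classes $D$ and $D-\delta$ are nef, so
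$h=2D-\delta$ is ample. It has square $38$ and divisibility $2$. To a stable
rigid bundle $C$ of rank $r$ on $S$, O'Grady \cite[\S5]{OG} attaches a
bundle $C[2]^+$ of rank $r^2$ on $S^{[2]}$. On the locus of reduced schemes
it is the descent of $C\boxtimes C$ under the natural involution. It
satisfies
$$c_1=r\,c_1(C)-\tbinom r2\delta,\qquad
\Delta=\tfrac{1}{12}r^2(r^2-1)\,c_2(S^{[2]}),$$
and its bundle of traceless endomorphisms has no cohomology. Thus
$\cQ_0=A[2]^+$ and $\cR_0=B[2]^+$ have the invariants listed in the
theorem. Pulling back to the complement of the diagonal in $S\times S$
embeds $\Hom(\cQ_0,\cR_0)$ in $S^2\Hom(A,B)$, which has dimension at most
six.

The traceless obstruction spaces vanish, so both bundles extend over a
small ball $\mathbb B$ in the deformation space of $(S^{[2]},h)$ \cite{IM}.
By semicontinuity we may assume that $\dim\Hom(\cQ_t,\cR_t)\leq6$ for all
$t\in\mathbb B$.

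Suppose that one of the two bundles is not stable for very general $t$. A
destabilizing subsheaf has some rank $k$ and $c_1=jh$. The relative Quot
space has countably many components, each proper over $\mathbb B$. Hence
the corresponding bundle $C[2]^+$ on $S^{[2]}$, where $C$ is $A$ or $B$, has
a subsheaf with the same rank and first Chern class. Pull it back to the
complement of the diagonal, where $h$ becomes $2(D\boxplus D)$, and extend
it to $S\times S$. We obtain a destabilizing subsheaf of $C\boxtimes C$ for
the polarization $D\boxplus D$. This is impossible, since an exterior
tensor product of stable bundles is stable.
\end{proof}

\begin{rem}
As a check on the invariants, $\chi(A)=5$ and $\chi(B)=10$ give
$\chi(\cQ_0)=15$ and $\chi(\cR_0)=55$. These are the numbers of independent
quadrics and cubics apolar to $f$.
\end{rem}

\subsection{The inverse map}

\begin{proof}[End of the proof of the theorem]
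Let $f$ be very general. By (\ref{c1}) and Propositions \ref{chern} and
\ref{stable}, the bundles $\cQ$ and $\cR$ are stable with the stated
invariants. By Propositions \ref{ogrady}(i) and \ref{unique}, they are the
only such bundles.

Since $\psi$ is dominant, Proposition \ref{hom} gives
$\dim\Hom(\cQ,\cR)\leq6$ for some such $f$. The construction of Section 3
works in families over a dense open subset of $S^3V$, so by semicontinuity
the bound holds for general $f$. Each nonzero $v\in V^*$ defines, through
$m$, a nonzero map $\cQ\to\cR$. Hence
$$V^*\simeq\Hom(\cQ,\cR),$$
and $m$ is the evaluation map. Lemma \ref{rankone} then shows that the first
factors of the rank one tensors in $\cR_x^*$ are the points of $Z_x$, for
general $x$.

Suppose that $g\in S^3V$ is apolar to the general $Z_x$. Then $g$ vanishes
on the kernel of $S^3V^*\otimes\cO_X\to E_3$, so it comes from a map
$E_3\to\cO_X$. By Lemmas \ref{dual} and \ref{vanish},
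$$\Hom(E_3,\cO_X)=H^0(\cO_\cZ)=\C .$$
So this map is a multiple of $\tau$, and $g$ is a multiple of $f$.

Finally, $\psi$ is generically finite, so all preimages of a very general
point $(X,h)$ are very general cubics. Let $f\in S^3V$ and $f'\in S^3V'$
represent two of them. They give bundles $\cQ,\cR$ and $\cQ',\cR'$ on $X$,
and families of schemes $Z_x$ and $Z'_x$. Choose isomorphisms
$\cQ\simeq\cQ'$ and $\cR\simeq\cR'$. They induce an isomorphism
$V\simeq V'$, independent of $x$, which identifies $m$ with $m'$. By Lemma
\ref{rankone} it carries $Z_x$ to $Z'_x$ for general $x$. By the preceding
paragraph it carries $f$ to a multiple of $f'$. The two cubics are
projectively equivalent, and $\psi$ has degree one.
\end{proof}

\section{Some questions}

The theorem concerns general cubics and does not describe the largest open
set on which $\psi$ is an isomorphism. Ranestad and Voisin \cite{RV}
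consider the divisor of cubics with a partial derivative of rank at most
three, and the divisor of sums of ten cubes in which four of the linear
forms are coplanar. {\it Are the images of these divisors
Noether--Lefschetz loci in $\cK^2_{38}$?}

The reconstruction passes through the ten tensors of rank one. {\it Is
there a description of the hypersurface
$F\subset\PP(\Hom(\cQ,\cR))$ directly in terms of the maps $\cQ\to\cR$, for
instance through their cokernels?}

\end{document}
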